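\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=27mm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\PSL{\mathrm{PSL}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\GF{\mathrm{GF}}
\newcommand\GammaL{\Gamma\mathrm{L}}
\newcommand\AGammaL{\mathrm{A}\Gamma\mathrm{L}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\VO{\mathrm{VO}}
\newcommand\NO{\mathrm{NO}}
\newcommand\GG{\mathcal G}
\newcommand\HH{\mathcal H}
\newcommand\KK{\mathcal K}
\newcommand\e{\varepsilon}
\newcommand\ol{\overline}

\title{Primitive $2$-closed groups of rank at most four\\ via Latin square parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giudici, Morgan and Zhou determined which primitive $2$-closed groups of rank at most four, other than one-dimensional affine groups, fail to be the automorphism group of a graph or digraph. We give a short proof of their theorem. An eigenvalue argument yields one linear equation for the three subdegrees, which we solve using the list of rank $3$ graphs. No results on the classification of rank $4$ groups are needed, and no computer search.
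\end{abstract}

\section{Introduction}

A permutation group $G$ on a finite set $\Omega$ is \emph{$2$-closed} if it contains every permutation that preserves each $G$-orbit on $\Omega\times\Omega$. The number of these orbits is the \emph{rank} of $G$. Automorphism groups of graphs and digraphs are $2$-closed, and one may ask when the converse fails. Babai \cite{Babai} settled this for regular groups, and Xu \cite{Xu} remarked in 2008 that no non-regular example was known. The first ones are due to Giudici, Morgan and Zhou \cite{GMZ}, and Bamberg, Giudici and Smith \cite{BGS} later found examples of larger rank.

Call a group of degree $n$ \emph{one-dimensional} if $n$ is a prime power and the group is permutationally isomorphic to a subgroup of $\AGammaL_1(n)$. Our purpose is to give a simpler proof of the main theorem of \cite{GMZ}.

\begin{theorem}[Giudici, Morgan and Zhou]\label{main}
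Suppose that $G$ is primitive, $2$-closed, of rank at most $4$, and not one-dimensional. Then $G$ fails to be the automorphism group of a graph or digraph precisely when it is permutationally isomorphic to one of the following.
\begin{enumerate}[$(1)$]
\item $\GG(m)=V\rtimes(D_8\circ\GL_m(3))$, where $m\geqslant2$ and $V=\GF(3)^2\otimes\GF(3)^m$.
\item $\HH(m)=V\rtimes((C_3\wr C_2)\circ\GL_m(4)).2$, where $m\geqslant2$ and $V=\GF(4)^2\otimes\GF(4)^m$.
\item The group $\KK(n)$ of Section~{\rm\ref{sec:small}}, where $n\in\{25,64,81,169,625,2401\}$.
\end{enumerate}
\end{theorem}

In \cite{GMZ}, part (3) is a list of seven catalogue numbers in the \textsc{Magma} library of primitive groups, one of which repeats $\GG(2)$. We construct the groups directly. The following dictionary, read from \cite[Section 3.3]{GMZ}, serves only to match the names.
\begin{center}
\begin{tabular}{|c|c|c||c|c|c|}\hline
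group & subdegrees & number & group & subdegrees & number\\\hline
$\KK(25)$ & $8,8,8$ & $(25,11)$ & $\KK(169)$ & $24,72,72$ & $(169,41)$\\
$\KK(64)$ & $18,18,27$ & $(64,27)$ & $\KK(625)$ & $144,240,240$ & $(625,547)$\\
$\GG(2)$ & $16,16,48$ & $(81,77)$ & $\KK(2401)$ & $240,240,1920$ & $(2401,991)$\\
$\KK(81)$ & $16,32,32$ & $(81,87)$ &&&\\\hline
\end{tabular}
\end{center}

The original proof uses the classification of rank $3$ groups together with results on groups of rank $4$, the classification of pairs of primitive groups with a common suborbit, and that of $\frac32$-transitive groups. It treats all degrees below $4096$ by a computer search, and uses a second search for the larger exceptional affine groups. We keep only the first of these ingredients, which rests on the classification of finite simple groups. Beyond it we use the O'Nan--Scott theorem, Guralnick's theorem on subgroups of prime power index, and standard facts about a few small groups.

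We start as in \cite{GMZ}, by observing that all three orbital graphs of an exception are rank $3$ graphs. The examples, the idea of comparing subdegrees, and the way simple tensors are used in Lemma~\ref{families} also come from that paper, although we assume none of its lemmas. The simplification comes from a known fact about amorphic association schemes, due to A.~V.~Ivanov (see \cite{GIK,vD,vDM}): the three graphs must all have Latin square parameters, or all have negative Latin square parameters. So the degree is a square $Q^2$, and for some $\e=\pm1$ the subdegrees are $r_i(Q-\e)$ with
\[r_1+r_2+r_3=Q+\e.\]
We include a proof in Lemma~\ref{latin}. This quickly removes the non-affine groups, and the solutions of the equation lead to the two families and the six small groups alike. Strongly regular orbital graphs of non-affine rank $4$ groups have been studied by Allen \cite{Allen}, whose results we do not need.

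\section{Preliminaries}

\subsection{Notation and definitions}

The orbits of a transitive group on ordered pairs of distinct points are its non-trivial \emph{orbitals}, and each is the arc set of an \emph{orbital digraph}. The group is primitive exactly when all these digraphs are connected \cite[Theorem 3.2A]{DM}. A \emph{rank $3$ graph} is an undirected graph whose automorphism group is transitive of rank $3$. We say that a transitive group has \emph{property} (R) if it has rank $4$ and its three orbital digraphs are connected rank $3$ graphs.

An affine group is written $G=V\rtimes G_0$, where $V$ is a vector space over the prime field $\GF(p)$ and $G_0\leqslant\GL(V)$. The \emph{connection set} of a $G$-invariant graph is the set of neighbours of $0$. A \emph{point} is a $1$-dimensional subspace. We write $Z$ for the group of $\GF(p)$-scalars. If $Z\leqslant L\leqslant\GL(V)$ then $\ol L=L/Z$, and we abbreviate $\ol{G_0}$ to $\ol G$. Group structures follow \cite{Atlas}.

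The \emph{Hamming graph} $H(2,Q)$ is the $Q\times Q$ grid. The \emph{bilinear forms graph} $H_q(2,m)$ has vertex set $X\otimes Y$, where $X=\GF(q)^2$ and $Y=\GF(q)^m$, and its connection set consists of the non-zero simple tensors. The stabiliser of $0$ in its automorphism group is
\begin{equation}\label{hua}
(\GL_2(q)\circ\GL_m(q))\rtimes\Aut(\GF(q)),
\end{equation}
extended by an interchange of $X$ and $Y$ when $m=2$ \cite[Theorem 9.5.1]{BCN}. The connection set of the \emph{affine polar graph} $\VO^\pm_{2m}(q)$ consists of the non-zero singular vectors of a non-degenerate quadratic form of type $\pm$; thus $\VO_4^+(q)\cong H_q(2,2)$. That of the \emph{alternating forms graph} $A(5,q)$ consists of the non-zero vectors $u\wedge v$ in $\Lambda^2\GF(q)^5$. The other graphs named below are defined in \cite{BvM}.

\subsection{Primitive groups}

\begin{lem}\label{R}
A group with property {\rm(R)} is not the automorphism group of a graph or digraph. Conversely, a primitive $2$-closed group of rank at most $4$ that is not the automorphism group of a graph or digraph has property {\rm(R)}.
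\end{lem}

\begin{proof}
Up to complementation, a digraph invariant under a transitive group of rank $4$ is empty or an orbital digraph. Under (R) its automorphism group therefore has rank at most $3$.

Let $G$ be as in the converse. A $2$-closed group of rank at most $3$ is the automorphism group of any of its orbital digraphs, so $G$ has three non-trivial orbitals $E_1,E_2,E_3$. The automorphism group of $(\Omega,E_1)$ is larger than $G$, so by $2$-closure it fuses $E_2$ and $E_3$ and has rank $3$. It preserves the reverse of $E_1$, which must therefore be $E_1$ itself. The same holds for $E_2$ and $E_3$.
\end{proof}

\begin{lem}\label{onedim}
If $G_0$ has an irreducible abelian normal subgroup, then $V\rtimes G_0$ is one-dimensional. This applies to a normal subgroup of order $5$ when $|V|=2^4$ or $3^4$, and to one of order $3$ when $|V|=17^2$.
\end{lem}

\begin{proof}
By Schur's lemma the subgroup spans a field over which $V$ has dimension $1$, and $G_0$ normalises this field. In the cases listed, the multiplicative order of $p$ modulo $5$ or $3$, respectively, is $\dim V$, which gives irreducibility.
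\end{proof}

We shall also use that the maximal subgroups of $U_4(2)$ form five classes, namely $2^4{:}A_5$, $S_6$ and groups of orders $648$, $648$ and $576$ \cite{Atlas}.

\subsection{The rank $3$ graphs of square order}

The classification of rank $3$ groups, completed by Liebeck \cite{Liebeck}, is stated in terms of graphs in \cite[Chapter 11]{BvM}; see also \cite[Section 2]{BGLR}. The full automorphism groups in the affine case are collected in \cite{GVW,Skresanov}. We need only the graphs of square order.

\begin{theorem}[\cite{BvM,GVW}]\label{rank3}
Let $\Gamma$ be a rank $3$ graph of order $n=Q^2$ with $\Aut(\Gamma)$ primitive. Up to complementation, one of the following holds.
\begin{enumerate}[$(1)$]
\item $\Aut(\Gamma)$ is almost simple. Either $\Gamma$ is in Table~{\rm\ref{tab:as}}, or it is the $G_2(2)$ graph, the Higman--Sims graph or the Hall--Janko graph, of order and valency $(36,14)$, $(100,22)$ and $(100,36)$ respectively.
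\item $\Gamma$ is in Table~{\rm\ref{tab:std}}. It has valency $(t+\e)(Q-\e)$, and its complement has valency $(Q-t)(Q-\e)$. Unless $\Gamma$ is a Hamming graph, $\Aut(\Gamma)$ is affine, with socle the translation group of the space on which $\Gamma$ is defined.
\item $\Aut(\Gamma)=V\rtimes L$ is affine, with $Z\leqslant L$ and $L$ as in Table~{\rm\ref{tab:spor}}. Each entry describes one graph, of valency $r(Q-\e)$, whose complement has valency $r'(Q-\e)$.
\item $\Aut(\Gamma)$ is one-dimensional.
\end{enumerate}
\end{theorem}

The graphs in (2) and their complements will be called \emph{standard}, and those in (3) and their complements \emph{sporadic}.

\begin{table}[htbp]\centering
\caption{Almost simple families. Here $\delta$ is the difference of the two eigenvalues other than the valency, and $p$ is the characteristic.}\label{tab:as}
\smallskip
\begin{tabular}{|l|c|c|}\hline
graph & $n$ & $\delta$\\\hline
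triangular graph $T(m)$ & $m(m-1)/2$ & $m-2$\\
Grassmann, polar, dual polar, $D_{5,5}(q)$, $E_{6,1}(q)$ & $\equiv1\pmod p$ & $\equiv0\pmod p$\\
$\mathrm{NU}_m(2)$, $m\geqslant4$ & $2^{m-1}(2^m-(-1)^m)/3$ & $3\cdot2^{m-3}$\\
$\NO^\pm_{2m}(2)$, $m\geqslant3$ & $2^{m-1}(2^m\mp1)$ & $3\cdot2^{m-2}$\\
$\NO^\pm_{2m}(3)$, $m\geqslant3$ & $3^{m-1}(3^m\mp1)/2$ & $4\cdot3^{m-2}$\\
$\NO^\pm_{2m+1}(q)$, $m\geqslant2$, $q\in\{3,4,8\}$ & $q^m(q^m\pm1)/2$ & $(q-1)q^{m-1}$\\\hline
\end{tabular}
\end{table}

\begin{table}[htbp]\centering
\caption{Standard graphs.}\label{tab:std}
\smallskip
\begin{tabular}{|l|c|c|c||l|c|c|c|}\hline
graph & $Q$ & $\e$ & $t$ & graph & $Q$ & $\e$ & $t$\\\hline
$H(2,Q)$ & $Q$ & $+$ & $1$ & $\mathrm{VD}_{5,5}(q)$ & $q^8$ & $+$ & $q^3$\\
$H_q(2,m)$, $m\geqslant2$ & $q^m$ & $+$ & $q$ & $\VO^-_{2m}(q)$, $m\geqslant2$ & $q^m$ & $-$ & $q^{m-1}$\\
$\VO^+_{2m}(q)$, $m\geqslant3$ & $q^m$ & $+$ & $q^{m-1}$ & $\mathrm{VSz}(q)$, $q=2^{2e+1}\geqslant8$ & $q^2$ & $-$ & $q$\\
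$A(5,q)$ & $q^5$ & $+$ & $q^2$ &&&&\\\hline
\end{tabular}
\end{table}

\begin{table}[htbp]\centering
\caption{Sporadic graphs. On the left $\e=+$. Three groups that are not needed are left blank.}\label{tab:spor}
\smallskip
\begin{tabular}{|c|c|c||c|c|c|c|}\hline
$Q$ & $r,r'$ & $L/Z$ & $Q$ & $\e$ & $r,r'$ & $L$\\\hline
$7$ & $4,4$ & $A_4$ & $8$ & $-$ & $2,5$ & $3.S_6$\\
$13$ & $6,8$ & $S_4$ & $9$ & $+$ & $5,5$ & $\SL_2(5).2^2$\\
$17$ & $6,12$ & $S_4$ & $16$ & $+$ & $3,14$ & $S_{10}$\\
$19$ & $8,12$ & $S_4$ & $16$ & $-$ & $6,9$ & $\PSL_2(17)$\\
$23$ & $12,12$ & $A_4$ & $25$ & $+$ & $6,20$ & $Z.A_6.2$\\
$29$ & $6,24$ & $S_4$ & $25$ & $+$ & $10,16$ & $Z.2^4.S_6$\\
$31$ & $8,24$ & $S_4$ & $49$ & $+$ & $5,45$ & $Z.U_4(2)$\\
$31$ & $12,20$ & $A_5$ & $49$ & $+$ & $10,40$ & $Z.2^4.S_5$\\
$41$ & $12,30$ & $A_5$ & $49$ & $+$ & $15,35$ & $Z.S_7$\\
$47$ & $24,24$ & $S_4$ & $49$ & $+$ & $20,30$ & $Z.8.S_5$\\
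$71$ & $12,60$ & $A_5$ & $64$ & $+$ & $25,40$ & \\
$79$ & $20,60$ & $A_5$ & $81$ & $+$ & $18,64$ & $2^{1+6}.U_4(2).2$\\
$89$ & $30,60$ & $A_5$ & $125$ & $-$ & $60,64$ & \\
&&& $729$ & $+$ & $90,640$ & \\\hline
\end{tabular}
\end{table}

\medskip\noindent\textbf{Note.} Some entries of Table~\ref{tab:spor} are needed in more detail; see \cite[Chapter 10]{BvM}, and \cite[Chapter 8]{BHR} for the subgroups.
\begin{enumerate}[(1)]
\item For $Q=8$, the connection set consists of the $18$ vectors of $\GF(4)^3$ representing a hyperoval of $\mathrm{PG}(2,4)$.
\item For $Q=16$, the group $S_{10}$ acts on the $45$ neighbours of $0$ as on unordered pairs.
\item For $Q=25$, the group $2^4.S_6$ contains the monomial subgroup $2^4{:}A_6$ of $\mathrm{P}\Omega_6^+(5)\cong\PSL_4(5)$.
\item For $Q=49$, the group $Z.2^4.S_5$ is the normaliser in $\GL_4(7)$ of $R=Q_8\circ D_8$. The subgroup $Z.2^4.A_5$ of $Z.U_4(2)=3\times\mathrm{Sp}_4(3)$ normalises a conjugate of $R$.
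\end{enumerate}

\section{Examples}

\subsection{Tensor products}

Let $q\in\{3,4\}$, let $V=X\otimes Y$ be as above with $m\geqslant2$, and fix a basis $x_1,x_2$ of $X$. Let $K_0$ be the stabiliser of $\{x_1\otimes Y,\,x_2\otimes Y\}$ in the group \eqref{hua}. Then $K=V\rtimes K_0$ is the group $\GG(m)$ if $q=3$, and the group $\HH(m)$ if $q=4$.

\begin{lem}\label{tensor}
The group $K$ is $2$-closed and has property {\rm(R)}. The orbits of $K_0$ on $V\setminus\{0\}$ are $B_1=(x_1\otimes Y\cup x_2\otimes Y)\setminus\{0\}$, the set $B_2$ of all other non-zero simple tensors, and the set $B_3$ of non-simple tensors.
\end{lem}

\begin{proof}
The diagonal subgroup of $\GL_2(q)$ is transitive on the $1$-spaces of $X$ other than $\langle x_1\rangle$ and $\langle x_2\rangle$, and $\GL_m(q)$ is transitive on independent pairs of vectors of $Y$. This gives the orbits.

The set $B_1$ defines a Hamming graph, and $B_3$ defines the complement of $H_q(2,m)$. The set $B_2\cup\{0\}$ is a union of $q-1$ pairwise complementary subspaces. For $q=3$ it defines a Hamming graph. For $q=4$, the three subspaces can be written over $\GF(2)$ as $W\oplus0$, $0\oplus W$ and the diagonal of $W\oplus W$, so it defines $H_2(2,2m)$. Thus (R) holds.

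A permutation that fixes $0$ and preserves all orbitals is an automorphism of $H_q(2,m)$. It cannot interchange $X$ and $Y$, since $X\otimes y$ meets $B_2$ for $y\neq0$. So it lies in \eqref{hua}, and hence in $K_0$.
\end{proof}

\subsection{Small degrees}\label{sec:small}

We define $K=\KK(n)=V\rtimes K_0$, with $|V|=n$ and $Z\leqslant K_0$, as follows. The groups $L$ are those of Table~\ref{tab:spor}, and each description determines $K_0$ up to conjugacy in $\GL(V)$.
\begin{enumerate}
\item For $n=25$, $\ol K$ is a Sylow $2$-subgroup of $\PSL_2(5)$.
\item For $n=64$, $K_0$ is the preimage of $S_3\wr S_2$ in $L=3.S_6$.
\item For $n=81$, $K_0$ is the subgroup of $\GL_4(3)$ preserving each of the three sets of non-zero vectors $(x,y)\in\GF(9)^2$ defined by
\begin{equation}\label{eq81}
xy=0,\qquad x^4+y^4=0,\qquad x^4-y^4=0.
\end{equation}
\item For $n=169$, $\ol K$ is a subgroup $S_3$ of $\ol L=S_4$.
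\item For $n=625$, $\ol K$ is the subgroup $A_6$ of $\ol L=A_6.2$.
\item For $n=2401$, $\ol K$ is a maximal subgroup $2^4{:}A_5$ of $\ol L=U_4(2)$.
\end{enumerate}

\begin{lem}\label{small}
Each group $\KK(n)$ has property {\rm(R)}.
\end{lem}

\begin{proof}
\emph{Degree $25$.} The group $\ol K$ has three orbits of length $2$ on points, and each gives $H(2,5)$.

\emph{Degree $64$.} The vectors of $\GF(4)^3$ that are non-isotropic for the Hermitian form $x^3+y^3+z^3$ are partitioned by the four orthogonal frames. The parts are the set $T_0$ of vectors of weight $1$, and the three sets $T_c$ given by $xyz=c$ for $c\neq0$. The group $\Gamma\mathrm U_3(2)$, of order $1296$, is transitive on the frames, and diagonal matrices and the field automorphism show that it induces $S_4$. Its monomial subgroup of determinant $1$ is transitive on each of the four parts and on the $27$ vectors of weight $2$. So the stabiliser of $T_0\cup T_1$ has order $216$, and has three orbits on non-zero vectors. The first is $T_0\cup T_1$, which represents a hyperoval, and the second is an image of the first. The third consists of the vectors of weight $2$ and defines $\VO_6^-(2)$. Being a subgroup of order $216$ in $3.S_6$, this stabiliser is conjugate to $K_0$.

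\emph{Degree $81$.} The maps $(x,y)\mapsto(ax,by)$ with $a^4=b^4\neq0$, together with $(x,y)\mapsto(y,x)$, generate a group transitive on each set in \eqref{eq81}. The first set defines $H(2,9)$. The other two define $\VO_4^+(3)$, since $x^4$ is the norm form of $\GF(9)$ over $\GF(3)$.

\emph{Degree $169$.} The stabilisers of points in $S_4<\PGL_2(13)$ are cyclic of order $4$ or $3$, so transpositions fix no point. Thus $S_3$ has orbits of lengths $2,6,6$, one of which is an $S_4$-orbit. If the short orbit is $\{0,\infty\}$, then $S_3$ is generated by $x\mapsto3x$ and $x\mapsto c/x$ for some non-square $c$. The map $x\mapsto-x$ centralises this group. It interchanges the two long orbits, because $-1$ is a square outside $\langle3\rangle$. So we obtain $H(2,13)$ and two copies of the sporadic graph.

\emph{Degree $625$.} In characteristic $5$, the only non-trivial irreducible representations of $2.A_6$ of degree at most $4$ are two of degree $4$, and an automorphism interchanges them \cite{ModAtlas}. So $\PGL_4(5)$ has a single class of subgroups $A_6$. By Note (3), $\ol K$ therefore preserves a set of $60$ points that defines a sporadic graph. Now $\ol K$ has index $2$ in $\ol L$, whose orbits on points have lengths $36$ and $120$, and $A_6$ has no subgroup of index $18$. Hence the orbits of $\ol K$ have lengths $36,60,60$, and $\ol L$ interchanges the last two. All three define sporadic graphs.

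\emph{Degree $2401$.} By Note (4) we may assume that $\ol K$ has index $2$ in $\ol N=2^4.S_5$, where $N$ is the normaliser of $R$. The orbits of $\ol N$ on points have lengths $80$ and $320$. Since $\ol K$ preserves an $\ol L$-orbit of length $40$, the orbit of length $80$ splits into that $\ol L$-orbit and an image of it. It remains to show that $\ol K$ is transitive on the orbit $\Delta$ of length $320$.

The ten non-central involutions of $R$ have $2$-dimensional fixed spaces. These cover at most $80$ points, forming an $N$-invariant set, so they miss $\Delta$. Write $V=\GF(7)^2\otimes\GF(7)^2$ in accordance with $R=Q_8\circ D_8$, and let $g$ be an element of order $3$ of $\SL_2(3)$ acting on the first factor. Then $g\in K_0$, and $g$ has two eigenspaces of the form $e\otimes\GF(7)^2$. They are interchanged by an element of $\ol K$ inverting $g$. In each of them four points are fixed by reflections of $D_8$, so lie outside $\Delta$, and the other four form one $D_8$-orbit. Thus the fixed points of $g$ in $\Delta$ lie in a single $\ol K$-orbit. But every $\ol K$-orbit in $\Delta$ has length $160$ or $320$, and so contains a fixed point of $g$.
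\end{proof}

\section{A reduction}

In view of Lemma~\ref{R}, we make the following assumption until the end of Section~\ref{sec:spor}.

\medskip\noindent\textbf{Assumption I.}
\begin{itemize}
\item $G$ is a $2$-closed group of degree $n$ on $\Omega$ that has property (R) and is not one-dimensional.
\item $\Gamma_1,\Gamma_2,\Gamma_3$ are its orbital graphs, and $k_1,k_2,k_3$ are their valencies.
\end{itemize}

\begin{lem}[cf.\ \cite{GIK,vD}]\label{latin}
There are a sign $\e=\pm1$ and positive integers $Q,r_1,r_2,r_3$ such that
\begin{equation}\label{sum}
n=Q^2,\qquad k_i=r_i(Q-\e),\qquad r_1+r_2+r_3=Q+\e.
\end{equation}
The two eigenvalues of $\Gamma_i$ other than $k_i$ differ by $Q$. If $\e=+1$ then every $r_i\geqslant2$. In particular, $Q\geqslant4$.
\end{lem}

\begin{proof}
Let $M_i$ be the adjacency matrix of $\Gamma_i$, and let $J$ be the all-ones matrix. The matrices $I,M_1,M_2,M_3$ are a basis of the centraliser algebra of $G$. This algebra consists of symmetric matrices, so it is commutative and has exactly four common eigenspaces. One consists of the constant vectors. Let $W$ be its orthogonal complement, and let $P_1,P_2,P_3$ be the projections onto the other three.

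The same reasoning for the rank $3$ group $\Aut(\Gamma_i)$ shows that $M_i$ has exactly two eigenvalues on $W$. Neither is $k_i$, as $\Gamma_i$ is connected. So on $W$ we have $M_i=a_iI+c_iP_{\sigma(i)}$ with $c_i\neq0$. The map $\sigma$ is not constant, because the algebra has dimension $3$ on $W$. Also $\sum c_iP_{\sigma(i)}$ is scalar on $W$, because $\sum M_i=J-I$. Together these force $\sigma$ to be a bijection and $c_1=c_2=c_3=c$, where $c=-1-\sum a_i$.

For $i\neq j$, the product $(M_i-a_iI)(M_j-a_jI)$ therefore vanishes on $W$, and so equals $(k_i-a_i)(k_j-a_j)J/n$. Its diagonal entries give
\[na_ia_j=(k_i-a_i)(k_j-a_j)\neq0.\]
Thus any two of the three numbers $1-k_i/a_i$ have product $n$, and they have a common value $x$ with $x^2=n$. Summing $k_i=a_i(1-x)$ gives $\sum a_i=-1-x$, so $c=x$.

If $x$ were irrational, the algebraic integer $a_i=-k_i(1+x)/(n-1)$ would have trace $-2k_i/(n-1)$. This would force $k_i=(n-1)/2$ for all three $i$, which is absurd. So $x=\e Q$ for a positive integer $Q$, the $a_i$ are integers, and $r_i=-\e a_i$ satisfies \eqref{sum}. Finally, $\e=r_i=1$ would give $a_i+c=k_i$, which we have excluded.
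\end{proof}

If both $Q-1$ and $Q+1$ divide $k_i$, then $k_i=(n-1)/2$. Hence the sign attached to $\Gamma_i$ in Table~\ref{tab:std} or~\ref{tab:spor} is the sign $\e$ of Lemma~\ref{latin}, except possibly when $k_i=(n-1)/2$. For a standard graph that would mean $Q=2t+\e$, which is impossible as $t\mid Q$ and $Q\geqslant4$.

\begin{lem}\label{notas}
Each $\Gamma_i$ is standard or sporadic, and $n$ is a prime power.
\end{lem}

\begin{proof}
Case (4) of Theorem~\ref{rank3} is excluded by Assumption I. Suppose that some $\Gamma_i$ is as in case (1). A graph from Table~\ref{tab:as} must satisfy $n=\delta^2$. This has no solution in the first two rows. In the last four rows, comparing powers of $p$ forces $m=5,3,3,2$ respectively, and the only solutions are $\NO_6^-(2)$ and $\NO_5^-(3)$. Up to complementation these are the same graph, of order $36$ and valency $15$.

So $Q=6$ or $10$, and no $\Aut(\Gamma_j)$ is affine. Including the Hamming graphs, the available values of $r_j$ are
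\[
\begin{array}{c|cc}
&\e=+&\e=-\\\hline
Q=6&2,3,4,5&2,3\\
Q=10&2,4,7,9&2,7
\end{array}
\]
Now \eqref{sum} gives $\e=+$ and, after renumbering, $(r_1,r_2,r_3)=(2,2,3)$ or $(2,2,7)$. The complement of $\Gamma_3$ contains the Hamming graph $\Gamma_1$, and so has a clique of size $Q$. But it is the complement of $\NO_6^-(2)$, or the Hall--Janko graph, and these have clique numbers $5$ and $4$ \cite[\S\S10.15, 10.32]{BvM}. This proves the first claim.

If some $\Aut(\Gamma_i)$ is affine, then $n$ is a prime power. Otherwise every $\Gamma_i$ is a Hamming graph or its complement. Then $\e=+$ and $r_i\in\{2,Q-1\}$, and \eqref{sum} gives $Q=5$.
\end{proof}

\begin{prop}\label{affine}
The group $G$ is affine. Its socle $V$ is also the socle of each $\Aut(\Gamma_i)$ that is affine. If $\Gamma_i$ or its complement is $H(2,Q)$, then the connection set of this Hamming graph is $(V_1\cup V_2)\setminus\{0\}$, where $V=V_1\oplus V_2$ and $|V_1|=|V_2|=Q$.
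\end{prop}

\begin{proof}
Suppose that $G$ is not affine. As $n$ is a prime power, the O'Nan--Scott theorem \cite[Theorem 4.1A]{DM} gives $\Omega=\Delta^\ell$ and $T^\ell\trianglelefteq G\leqslant\Sym(\Delta)\wr S_\ell$. Here $\ell\geqslant1$, the non-abelian simple group $T$ is transitive on $\Delta$, and $G$ is transitive on the coordinates. Some $\Gamma_i$ joins only tuples that differ in a single coordinate. It has diameter $2$, so $\ell\leqslant2$. By \cite{Guralnick}, a non-abelian simple transitive group of prime power degree is $2$-transitive, or is $U_4(2)$ of degree $27$ and rank $3$. In the first case $G$ has rank $\ell+1\leqslant3$. In the second, $\ell=2$ since $n$ is a square, and $G$ has rank $6$. So $G$ is affine.

If $\Aut(\Gamma_i)$ is affine with socle $U$, then $VU$ is a normal $p$-subgroup of the primitive group $GU$. It is therefore regular, and $V=U$.

The maximal cliques of $H(2,Q)$ form two partitions of $\Omega$. The subgroup of $G$ preserving both has index at most $2$, so it contains the unique minimal normal subgroup $V$. The two cliques through $0$ are thus blocks for $V$, that is, subgroups.
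\end{proof}

We may now add the following.

\medskip\noindent\textbf{Assumption II.}
\begin{itemize}
\item $\Omega=V$ and $G=V\rtimes G_0$, and $Q$ is a power of the prime $p$.
\item $B_i$ is the connection set of $\Gamma_i$, and $L_i$ is its stabiliser in $\GL(V)$.
\end{itemize}

By Proposition~\ref{affine}, the identification of $\Gamma_i$ with a graph from the tables can be taken to be linear. In particular $L_i$ contains $Z$ and has two orbits on $V\setminus\{0\}$, and for sporadic $\Gamma_i$ it is the group $L$ of Table~\ref{tab:spor}. Since $G$ is $2$-closed,
\[Z\leqslant G_0=L_i\cap L_j<L_i\qquad(i\neq j).\]
We shall often use that each $k_i$ divides $|G_0|$.

\section{All orbital graphs are standard}\label{sec:std}

Throughout this section the three graphs are standard. Let $t_i$ be the parameter in Table~\ref{tab:std} of $\Gamma_i$ or its complement, so that $r_i=t_i+\e$ or $r_i=Q-t_i$ respectively. Each $t_i$ is a power of $p$ smaller than $Q$, and $t_i^2\geqslant Q$ if $\e=-$.

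\begin{lem}\label{arith}
After renumbering, one of the following holds.
\begin{enumerate}[{\rm(a)}]
\item $\Gamma_1$, $\Gamma_2$ and the complement of $\Gamma_3$ are in Table~{\rm\ref{tab:std}}, $\e=+$, and $(t_1,t_2,t_3)=(1,1,3)$ or $(1,2,4)$.
\item All three graphs are in Table~{\rm\ref{tab:std}}. Either $\e=-$ and $Q=4$, or $\e=+$ and $(Q;t_1,t_2,t_3)$ is one of
\[(5;1,1,1),\quad(8;1,1,4),\quad(9;1,3,3),\quad(8;2,2,2),\quad(16;2,4,8).\]
\end{enumerate}
\end{lem}

\begin{proof}
As $Q-t_i\geqslant Q/2$, two complements would leave $r_j\leqslant\e$ for the third graph, contrary to Lemma~\ref{latin}.

If $\Gamma_3$ is the only complement, then \eqref{sum} reads $t_1+t_2+\e=t_3$, where we may take $t_1\leqslant t_2$. Reducing modulo $p$ shows that $t_1=1$. So $\e=+$ and $t_3=t_2+2$, which gives (a).

If there is no complement, then $t_1+t_2+t_3+2\e=Q$, where we may take $t_1\leqslant t_2\leqslant t_3$. Each $t_i$ divides the later ones and $Q$, so
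\[t_1\mid2,\qquad t_2\mid t_1+2\e,\qquad t_3\mid t_1+t_2+2\e.\]
If $\e=-$ then $Q\leqslant t_1^2\leqslant4$. If $\e=+$ then $(t_1,t_2)$ is $(1,1)$, $(1,3)$, $(2,2)$ or $(2,4)$, and the choices of $t_3$ making $Q$ a prime power give (b).
\end{proof}

\begin{lem}\label{families}
In case {\rm(a)}, $G$ is $\GG(m)$ or $\HH(m)$ for some $m\geqslant2$.
\end{lem}

\begin{proof}
Here $B_1\cup\{0\}=V_1\cup V_2$, and $\Gamma_2$ is a Hamming graph or a bilinear forms graph. So $B_2\cup\{0\}$ contains a subgroup of order $Q$, and $B_1\cup B_2\cup\{0\}$ contains three pairwise complementary subgroups of order $Q$.

The graph with connection set $B_1\cup B_2$ has $t=3$ or $4$, so it is $H_3(2,m)$, $H_4(2,m)$, $\VO_6^+(2)$ or $A(5,2)$. It is not $\VO_6^+(2)$, because among three totally singular $3$-spaces two belong to the same family and so meet non-trivially. It is not $A(5,2)$ either. Indeed, a subspace of vectors $u\wedge v$ corresponds to pairwise intersecting $2$-spaces of $\GF(2)^5$. These share a $1$-space or lie in a $3$-space, so the subspace has order at most $16$, whereas $Q=32$.

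Thus $V=X\otimes Y$ over $\GF(3)$ or $\GF(4)$, and $B_1\cup B_2$ is the set of non-zero simple tensors. The sum of $x\otimes y$ and $x'\otimes y'$ is simple only if $x,x'$ or $y,y'$ are dependent. So each of $V_1,V_2$ has the form $x\otimes Y$ or, when $m=2$, the form $X\otimes y$. They have the same form, since they intersect trivially. Interchanging $X$ and $Y$ if necessary, we see that $B_1,B_2,B_3$ are the sets of Lemma~\ref{tensor}. Two $2$-closed groups with the same orbitals are equal.
\end{proof}

\begin{lem}\label{caseb}
In case {\rm(b)}, $G$ is $\KK(25)$ or $\KK(81)$.
\end{lem}

\begin{proof}
If $Q=4$, then $L_1=\mathrm O_4^-(2)\cong S_5$ and $k_1=5$. As $A_5$ has only two orbits on $V\setminus\{0\}$, it is not contained in $G_0$. So $G_0$ has a normal subgroup of order $5$, and is one-dimensional by Lemma~\ref{onedim}, a contradiction.

For $(8;2,2,2)$ we have $L_1=\GL_2(2)\times\GL_3(2)$ and $k_1=21$. If $G_0$ projected onto $\GL_3(2)$, it would contain this group as the last term of its derived series, and would be transitive on the $42$ non-simple tensors. So the projection lies in $7{:}3$. Then $G_0\leqslant\GammaL_1(4)\times\GammaL_1(8)$, which acts semilinearly on $\GF(4)\otimes\GF(8)=\GF(64)$, again a contradiction.

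For $(8;1,1,4)$ and $(16;2,4,8)$, the graph $\Gamma_3$ is $\VO_6^+(2)$ or $\VO_8^+(2)$, while $B_1\cup\{0\}$ contains a subspace of dimension at least $3$. Such a subspace contains a non-zero singular vector, so $B_1$ meets $B_3$, which is impossible.

For $(5;1,1,1)$, the group $\ol G\leqslant\PGL_2(5)$ has three orbits of length $2$ on points, so it is elementary abelian of order $2$ or $4$. By Lemma~\ref{onedim}, $G_0$ is non-abelian, so the order is $4$. Every point is then fixed by an involution, and so each of the three involutions fixes two points. Each is thus conjugate to $\mathrm{diag}(1,-1)$ and lies in $\PSL_2(5)$. Hence $G=\KK(25)$.

For $(9;1,3,3)$, the sets $B_2$ and $B_3$ consist of the non-trivial zeros of quadratic forms $f_2$ and $f_3$ on $\GF(3)^4$. The non-trivial zeros of $f_2+f_3$ and of $f_2-f_3$ then partition the $16$ vectors of $B_1$. A quadratic form on $\GF(3)^4$ has at least $8$ non-trivial zeros, with equality only if it is anisotropic modulo a $2$-dimensional radical. So both forms are of this kind, with radicals $V_1$ and $V_2$. An anisotropic binary form is isometric to the norm form of $\GF(9)$, so we may write $f_2+f_3=x^4$ and $f_2-f_3=y^4$. Now $B_1,B_2,B_3$ are the sets \eqref{eq81}, and $G=\KK(81)$.
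\end{proof}

\section{Some orbital graph is sporadic}\label{sec:spor}

Throughout this section at least one $\Gamma_i$ is sporadic. We number the graphs so that $r_1\leqslant r_2\leqslant r_3$.

\begin{lem}\label{prime}
If $Q$ is prime, then $G=\KK(169)$.
\end{lem}

\begin{proof}
All the graphs available for prime $Q$ have sign $+$ in the tables, and not all three $k_i$ equal $(n-1)/2$. So $\e=+$, and the $r_i$ are the orbit lengths of $\ol G$ on points. Each is $2$ or an entry in the left half of Table~\ref{tab:spor}, since the value $Q-1$ is too large. The solutions $(Q;r_1,r_2,r_3)$ of \eqref{sum} are
\[(7;2,2,4),\quad(13;2,6,6),\quad(17;6,6,6),\quad(31;8,12,12),\quad(89;30,30,30).\]
In each case $\Gamma_3$ is sporadic and $\ol G$ is a proper subgroup of $\ol{L_3}$.

For $Q=31$ or $89$, we would need a proper subgroup of $A_5$ of order divisible by $8$ or $30$. For $Q=7$, the group $\ol G$ contains the four-group of $A_4$. This is semiregular on points, as the stabilisers in $A_4$ have order $3$, so there is no orbit of length $2$.

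For $Q=13$ or $17$, the group $\ol G$ is $S_3$ or $A_4$. The three involutions of $A_4$ fix at most six points altogether, so $A_4$ cannot have two orbits of length $6$. Hence $\ol G=S_3$. For $Q=17$ we have $|Z|=16$, so $G_0$ has a normal subgroup of order $3$, which Lemma~\ref{onedim} excludes. So $G=\KK(169)$.
\end{proof}

\begin{lem}\label{q49}
If $Q=49$, then $G=\KK(2401)$.
\end{lem}

\begin{proof}
Here $\e=+$, the orbits of $\ol G$ on points have lengths $8r_i$, and $5$ divides $|\ol G|$. For $H(2,49)$ and $H_7(2,2)$ the group $L_i$ has order prime to $5$, so all three graphs are sporadic.

Suppose that no $r_i$ is $10$ or $40$. Then $(r_1,r_2,r_3)$ is $(5,15,30)$ or $(15,15,20)$, and $|\ol G|$ divides $\gcd(|S_7|,|8.S_5|)=240$. So we have the first triple, and $\ol G$ is a subgroup of order $240$ in $U_4(2)$. It would have index $3$ in $S_6$ or index $4$ in the perfect group $2^4{:}A_5$, and neither is possible.

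Thus $\ol G\leqslant E.S_5$, where $E=RZ/Z\cong2^4$, and $80$ divides $|\ol G|$. As $16\nmid|S_5|$, the group $\ol G$ meets $E$ non-trivially. Since an element of order $5$ acts irreducibly on $E$, we get $E{:}5\leqslant\ol G$. None of $S_6$, $S_7$ and $8.S_5$ contains $2^4$. So the triple is $(5,5,40)$, and $\ol G$ lies in a maximal subgroup $M=2^4{:}A_5$ of $\ol{L_1}=U_4(2)$. Every homomorphism from $E{:}5$ to $A_5$ is trivial on $E$, so $E=O_2(M)$. By Note (4), $\ol{L_3}$ is the full normaliser of $E$. Hence $M\leqslant\ol{L_1}\cap\ol{L_3}=\ol G$, as required.
\end{proof}

\begin{lem}\label{rest}
If $Q$ is neither prime nor $49$, then $G$ is $\KK(64)$ or $\KK(625)$.
\end{lem}

\begin{proof}
The table below lists the values available for the $r_i$, and all solutions of \eqref{sum} that use a sporadic value. Both signs must be allowed for $Q=9$, where the sporadic graph has valency $(n-1)/2$.
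\begin{center}
\begin{tabular}{|c|c|l|l|l|}\hline
$Q$&$\e$&standard values&sporadic values&solutions\\\hline
$8$&$-$&$3,4$&$2,5$&$(2,2,3)$\\
$9$&$+$&$2,4,6,8$&$5$&none\\
$9$&$-$&$2,6$&$4$&$(2,2,4)$\\
$16$&$-$&$3,7,8,12$&$6,9$&$(3,3,9)$, $(3,6,6)$\\
$16$&$+$&$2,3,5,8,9,12,14,15$&$3,14$&$(2,3,12)$, $(3,5,9)$\\
$25$&$+$&$2,6,20,24$&$6,10,16,20$&$(6,10,10)$\\
$64$&$+$&$2,3,5,9,17,32,33,48,\dots$&$25,40$&none\\
$81$&$+$&$2,4,10,28,54,72,\dots$&$18,64$&$(10,18,54)$\\
$125$&$-$&$24,100$&$60,64$&none\\
$729$&$+$&$2,4,10,28,82,244,486,648,\dots$&$90,640$&none\\\hline
\end{tabular}
\end{center}

\noindent\textbf{Case 1.} $\e=-$.

Let $Q=8$. Then $G_0<3.S_6$ has order divisible by $k_3=27$, so it is the preimage of a subgroup of $S_6$ of order divisible by $9$. This subgroup does not contain $A_6$, since otherwise $G_0$ would have index at most $2$ and be transitive on the orbit of odd length $45$. So it lies in $S_3\wr S_2$, and $G\leqslant\KK(64)$. Both groups have rank $4$ and $G$ is $2$-closed, so they are equal.

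Let $Q=9$. Then $G_0<\SL_2(5).2^2$ and $k_1=20$. A Sylow $2$-subgroup of $\SL_2(5)$ is semiregular on $V\setminus\{0\}$, since its only involution is $-1$. As $8\nmid20$, the intersection $G_0\cap\SL_2(5)$ is a proper subgroup of $\SL_2(5)$. Its order is divisible by $5$, so it has a unique subgroup of order $5$. This is normal in $G_0$, which Lemma~\ref{onedim} excludes.

Let $Q=16$. Then $k_1=51$, but no proper subgroup of $\PSL_2(17)$ has order divisible by $51$.

\medskip\noindent\textbf{Case 2.} $\e=+$.

By \eqref{hua}, if some $\Gamma_i$ is $H_q(2,2)$ or its complement, then every non-abelian simple section of $G_0$ is a section of $\PSL_2(q)$.

Let $Q=16$. By Note (2), $G_0$ is a $2$-homogeneous group of degree $10$, so it has a section $A_6$. But the values $5$ and $12$ belong only to $H_4(2,2)$ and its complement, a contradiction.

Let $Q=81$. Then $135$ divides $k_3$, and divides the order of no proper subgroup of $U_4(2)$. So $G_0<2^{1+6}.U_4(2).2$ has a section $U_4(2)$. But $\Gamma_1$ is $H_9(2,2)$, a contradiction.

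Let $Q=25$. Then $45$ divides the order of $\ol G<2^4.S_6$, so the image of $\ol G$ in $S_6$ contains $A_6$. Therefore $\Gamma_1$ is not $H_5(2,2)$, and must be sporadic. Now $\ol G$ is a proper subgroup of $\ol{L_1}=A_6.2$ with a section $A_6$. So $\ol G=A_6$ and $G=\KK(625)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

The listed groups have property (R) by Lemmas~\ref{tensor} and~\ref{small}. By Lemma~\ref{R}, none of them is the automorphism group of a graph or digraph.

Conversely, let $G$ satisfy the hypotheses of the theorem and fail to be such an automorphism group. Lemma~\ref{R} gives Assumption I, and Proposition~\ref{affine} gives Assumption II. By Lemma~\ref{notas}, each orbital graph is standard or sporadic. If all three are standard, then $G$ is $\GG(m)$, $\HH(m)$, $\KK(25)$ or $\KK(81)$, by Lemmas~\ref{arith}--\ref{caseb}. Otherwise $G$ is $\KK(64)$, $\KK(169)$, $\KK(625)$ or $\KK(2401)$, by Lemmas~\ref{prime}--\ref{rest}. \qed

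\medskip
We finish by noting that every listed group does satisfy the hypotheses of the theorem. Subgroups of $\GammaL_1(n)$ are metacyclic. The only listed group with a metacyclic stabiliser is $\KK(169)$, where the order $72$ of the stabiliser does not divide $|\GammaL_1(169)|=336$. So none of the groups is one-dimensional. The $2$-closure of $\KK(n)$, that is, the largest group with the same orbitals, is therefore on the list. Distinct groups on the list have different subdegrees, so $\KK(n)$ is $2$-closed.

\begin{thebibliography}{99}\small

\bibitem{Allen} W.~H. Allen, Strongly regular graphs of rank four, arXiv:2510.25410.

\bibitem{Babai} L. Babai, Finite digraphs with given regular automorphism groups, \emph{Period. Math. Hungar.} 11 (1980), 257--270.

\bibitem{BGLR} J. Bamberg, M. Giudici, J. Lansdown and G.~F. Royle, Separating rank 3 graphs, arXiv:2211.02326.

\bibitem{BGS} J. Bamberg, M. Giudici and J.~P. Smith, New 2-closed groups that are not automorphism groups of digraphs, arXiv:2312.01303.

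\bibitem{BHR} J.~N. Bray, D.~F. Holt and C.~M. Roney-Dougal, \emph{The Maximal Subgroups of the Low-Dimensional Finite Classical Groups}, Cambridge University Press, 2013.

\bibitem{BCN} A.~E. Brouwer, A.~M. Cohen and A. Neumaier, \emph{Distance-Regular Graphs}, Springer, 1989.

\bibitem{BvM} A.~E. Brouwer and H. Van Maldeghem, \emph{Strongly Regular Graphs}, Cambridge University Press, 2022.

\bibitem{Atlas} J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and R.~A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, 1985.

\bibitem{vD} E.~R. van Dam, Strongly regular decompositions of the complete graph, \emph{J. Algebraic Combin.} 17 (2003), 181--201.

\bibitem{vDM} E.~R. van Dam and M. Muzychuk, Some implications on amorphic association schemes, \emph{J. Combin. Theory Ser. A} 117 (2010), 111--127.

\bibitem{DM} J.~D. Dixon and B. Mortimer, \emph{Permutation Groups}, Springer, 1996.

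\bibitem{GMZ} M. Giudici, L. Morgan and J.-X. Zhou, On primitive 2-closed permutation groups of rank at most four, \emph{J. Combin. Theory Ser. B} 158 (2023), 176--205; arXiv:2110.07896.

\bibitem{GIK} Ja.~Ju. Gol'fand, A.~V. Ivanov and M.~H. Klin, Amorphic cellular rings, in \emph{Investigations in Algebraic Theory of Combinatorial Objects}, Kluwer, 1994, 167--186.

\bibitem{GVW} J. Guo, A.~V. Vasil'ev and R. Wang, The automorphism groups of small affine rank 3 graphs, arXiv:2406.04559.

\bibitem{Guralnick} R.~M. Guralnick, Subgroups of prime power index in a simple group, \emph{J. Algebra} 81 (1983), 304--311.

\bibitem{ModAtlas} C. Jansen, K. Lux, R. Parker and R. Wilson, \emph{An Atlas of Brauer Characters}, Clarendon Press, 1995.

\bibitem{Liebeck} M.~W. Liebeck, The affine permutation groups of rank three, \emph{Proc. London Math. Soc.} (3) 54 (1987), 477--516.

\bibitem{Skresanov} S.~V. Skresanov, On 2-closures of rank 3 groups, \emph{Ars Math. Contemp.} 21 (2021); arXiv:2007.14696.

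\bibitem{Xu} M.-Y. Xu, A note on permutation groups and their regular subgroups, \emph{J. Aust. Math. Soc.} 85 (2008), 283--287.

\end{thebibliography}
\end{document}
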